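\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{enumeratei}{\begin{enumerate}[\quad\upshape (i)]}{\end{enumerate}}
\newcommand\Ji{\operatorname{Ji}}
\newcommand\cl{\operatorname{cl}}
\newcommand\ex{\operatorname{ex}}
\newcommand\diag{\operatorname{diag}}
\newcommand\ideal[1]{\mathord\downarrow #1}
\newcommand\set[1]{\{#1\}}

\begin{document}
\title[Normal extensions of semimodular lattices]{Normal and rectangular extensions of arbitrary semimodular lattices of finite length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G.~Cz\'edli proved that a glued sum indecomposable planar semimodular lattice has only one normal rectangular extension up to isomorphism. We remove the assumptions of planarity and indecomposability. We define normal extensions for every semimodular lattice $L$ of finite length, and we prove that they are exactly the lattices between $L$ and a single geometric lattice. It follows that, in every dimension, the normal rectangular extensions of $L$ correspond bijectively to the partitions of its join-irreducible elements into chains. For every planar semimodular lattice, we count the normal rectangular extensions up to relative isomorphism, classify them up to isomorphism, and decide when there is only one. Finally, we show that normality is the same as congruence preservation for slim lattices, whereas a $13$-element semimodular lattice has no congruence-preserving rectangular extension of the same length in any dimension.
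\end{abstract}

\maketitle

\section{Introduction}
Throughout the paper, an \emph{extension} of a semimodular lattice $L$ of finite length is a semimodular lattice of the \emph{same length} that contains $L$ as a sublattice. Thus, $L$ is a cover-preserving $\set{0,1}$-sublattice of each of its extensions. Two kinds of extensions have received particular attention.

First, there are \emph{geometric} extensions. Their existence was proved for finite lattices by G.~Gr\"atzer and E.\,W.~Kiss~\cite{GKiss}. M.~Wild~\cite{Wild} obtained one with as many atoms as $L$ has join-irreducible elements, and G.~Cz\'edli and E.\,T.~Schmidt~\cite{CSgeo} did the same for lattices of finite length. P.~He and X.-p.~Wang~\cite{HW} studied the geometric extensions of minimum size.

Second, there are \emph{rectangular} extensions. G.~Gr\"atzer and E.~Knapp~\cite{GK3} constructed congruence-preserving rectangular extensions of planar semimodular lattices. G.~Cz\'edli~\cite[Theorem~2.2]{Cz} singled out the \emph{normal} rectangular extensions. He proved that a glued sum indecomposable planar semimodular lattice $L$ has only one of them up to isomorphism, and only one up to relative isomorphism over $L$ if $L$ is also slim. He showed by examples that these hypotheses cannot simply be deleted. Later, in \cite{CzLow}, he proved the existence of rectangular extensions in higher dimensions, with the same number of join-irreducible elements as $L$; this includes an unpublished result of E.\,T.~Schmidt. We know of no uniqueness theorem for rectangular extensions beyond that of \cite{Cz}.

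\subsection*{Target}
We replace the uniqueness theorem of \cite{Cz} by a classification that needs none of its hypotheses. Theorem~\ref{thmmain} describes all normal extensions of an arbitrary semimodular lattice of finite length, both up to relative isomorphism and up to isomorphism. For finite lattices, it also gives the exact condition that takes the place of glued sum indecomposability in higher dimensions. Theorem~\ref{thmplanar} makes the classification explicit for all planar semimodular lattices, slim or not, decomposable or not.

It is natural to hope that the preservation of congruences also survives in higher dimensions. Theorem~\ref{thmcon} shows that it does not, however the extension is chosen. For slim lattices, on the other hand, this property characterizes normality.

\subsection*{Outline}
Section~\ref{secresults} contains the definitions and the three theorems. Section~\ref{secprep} collects the tools. The theorems are proved in Sections~\ref{secmain}, \ref{secplanar}, and~\ref{seccon}.

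\subsection*{Method}
Instead of working in diagrams, we embed all normal extensions into one geometric lattice. This lattice is not new. Its rank function \eqref{eqrho} comes from the embedding theorems of \cite{Wild} and \cite{CSgeo}; in the finite case, it is the \emph{generous extension} of J.~Berggren, J.\,L.~Martin, and J.\,A.~Samper~\cite{BMS}. What we add is an intrinsic condition that forces an extension to lie in this lattice. The argument is modelled on the fact that a matroid is determined by its cyclic flats and their ranks; see J.\,E.~Bonin and A.~de~Mier~\cite{BdM}. Euler's formula links our condition to that of \cite{Cz}. In the planar case we also use the join-coordinates of \cite{Cz}, and matrices in the spirit of G.~Cz\'edli~\cite{CzMtx}.

\subsection*{Prerequisites}
Only the basics of lattice theory are assumed. The known results that we use are stated in Section~\ref{secprep}. Numbered references to \cite{Cz} follow its arXiv version of December 2014.

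\section{Normal extensions}\label{secresults}
For a semimodular lattice $K$ of finite length, $h$ denotes the height function and $\Ji(K)$ the ordered set of nonzero join-irreducible elements. We let $J_K(x)=\Ji(K)\cap\ideal x$. The unique lower cover of $p\in\Ji(K)$ is $p_*$, and the unique cover of a meet-irreducible element $m$ is $m^*$. If $R$ is an extension of $L$ and $x\in R$, then $\overline x$ is the least element of $L$ above $x$. An isomorphism between two extensions of $L$ is \emph{relative}, or \emph{over $L$}, if it fixes $L$ pointwise.

\begin{definition}\label{defnormal}
An extension $R$ of $L$ is \emph{normal} if the following hold.
\begin{enumerate}
\item[(N1)] The rule $p\mapsto\overline p$ defines a bijection from $\Ji(R)$ onto $\Ji(L)$.
\item[(N2)] Each $x\in R\setminus L$ has a lower cover $y$ with $|J_R(x)\setminus J_R(y)|=1$.
\end{enumerate}
The \emph{type} of a normal extension $R$ is the order $\sqsubseteq$ on $\Ji(L)$ given by $\overline p\sqsubseteq\overline q\iff p\le q$, for $p,q\in\Ji(R)$. It is contained in the original order of $\Ji(L)$.
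\end{definition}

In any extension, an element $q\in\Ji(L)$ is the join of the elements $\overline p$ with $p\in J_R(q)$, so it is one of them. Hence $|\Ji(R)|\ge|\Ji(L)|$, and for finite $L$ condition (N1) just says that equality holds.

We call $R$ \emph{$k$-rectangular} if $\Ji(R)$ is the union of $k$ nonempty chains such that elements of different chains are incomparable. These are the $k$-dimensional rectangular lattices of \cite{CzLow}. For a partition $\Pi$ of $\Ji(L)$ into chains, let $p\sqsubseteq_\Pi q$ mean that $p\le q$ and $p,q$ lie in the same chain. A normal extension is $k$-rectangular iff its type is $\sqsubseteq_\Pi$ for a partition $\Pi$ into $k$ chains.

A finite ordered set of width $k$ is \emph{linked} if it is the union of a sequence of $k$-element antichains in which consecutive members share at least $k-1$ elements.

\begin{theorem}\label{thmmain}
Let $L$ be a semimodular lattice of finite length.
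\begin{enumeratei}
\item $L$ has a geometric normal extension $G(L)$. Every sublattice of $G(L)$ containing $L$ is a normal extension of $L$, and every normal extension of $L$ is isomorphic over $L$ to exactly one of these sublattices.
\item Let $R$ and $R_1$ be normal extensions of $L$ and $L_1$. An isomorphism $L\to L_1$ extends to an isomorphism $R\to R_1$ iff it carries the type of $R$ to that of $R_1$, and then it extends in only one way.
\item Two normal extensions of $L$ are isomorphic iff an automorphism of $G(L)$, acting on $\Ji(L)$ via \textup{(N1)}, carries the type of one to the type of the other.
\item For every partition $\Pi$ of $\Ji(L)$ into chains, $L$ has a normal extension of type $\sqsubseteq_\Pi$, and it is unique up to relative isomorphism. Thus, up to relative isomorphism, the normal $k$-rectangular extensions of $L$ correspond bijectively to the partitions of $\Ji(L)$ into $k$ chains.
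\item If $L$ is finite and $\Ji(L)$ has width $k\ge1$, then the normal $k$-rectangular extension of $L$ is unique up to relative isomorphism iff $\Ji(L)$ is linked.
\end{enumeratei}
\end{theorem}

\begin{remark}
Rectangular extensions satisfying (N1) were already constructed in \cite{CzLow}, but (N1) alone does not give uniqueness. Let $S_7$ be the seven-element $2$-rectangular lattice with three coatoms. Then $\set{0,1}\times S_7$ is a $3$-rectangular extension of $L=\set{(0,0)}\cup(\set1\times S_7)$. It satisfies (N1), but (N2) fails at $(0,1)$. So it differs from the normal extension that belongs to the same three chains.
\end{remark}

We turn to planar lattices, which are finite by definition. A finite lattice $K$ is \emph{slim} if $\Ji(K)$ is a union of two chains. A planar semimodular lattice is \emph{rectangular}, in the sense of \cite{GK3}, if each of its two boundary chains has exactly one doubly irreducible element other than $0$ and $1$, and these two elements are complementary. The slim rectangular lattices are the $2$-rectangular ones. In \cite[Definition~2.1]{Cz}, a rectangular extension $R$ of $L$ is called normal if
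\begin{equation}\label{eqCz}
\parbox{9.5cm}{whenever an element of $R$ has more than two lower covers, all of these lower covers belong to $L$.}
\end{equation}
The next statement shows that our terminology agrees with that of \cite{Cz}.

\begin{proposition}\label{propplanar}
For a planar extension $R$ of a planar semimodular lattice $L$, the following are equivalent: \textup{(a)} $R$ is normal; \textup{(b)} $|\Ji(R)|=|\Ji(L)|$; \textup{(c)} condition \eqref{eqCz} holds.
\end{proposition}

For $y$ in a finite lattice $K$ with $\ell$ lower covers, the \emph{excess} of $y$ is $\ex_K(y)=\max\set{0,\ell-2}$.

\begin{definition}\label{defframe}
Let $L$ be a planar semimodular lattice.
\begin{enumeratei}
\item A \emph{diamond} is an interval of length two with $m\ge3$ atoms. An \emph{eye set} of $L$ is obtained by choosing $m-2$ of the atoms of each such diamond, all doubly irreducible in $L$. The number of eye sets is denoted by $\sigma(L)$.
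\item A \emph{frame} is a pair $(C,D)$ of disjoint nonempty chains in $\Ji(L)$ such that $E=\Ji(L)\setminus(C\cup D)$ is an eye set. It is \emph{parallel} if no element of $C$ is comparable with an element of $D$.
\item The \emph{weight} $w(C)$ is $m-1$ if $C\cup\set0$ is an ideal of $L$ whose top is an atom of a diamond with $m$ atoms. Otherwise, $w(C)=1$. We define $w(D)$ in the same way.
\item The \emph{coordinates} of $x\in L$ are $\kappa(x)=(|C\cap\ideal x|,|D\cap\ideal x|)$. With $L'=L\setminus E$, the \emph{matrix} $T(C,D)$ is the $|C|\times|D|$ matrix whose $(i,j)$ entry is the pair $(f_{ij},g_{ij})$, where
\[
f_{ij}=\sum_{y\in L',\ \kappa(y)=(i,j)}\ex_{L'}(y),\qquad
g_{ij}=|\set{e\in E:\kappa(e)=(i-1,j-1)}|.
\]
\item Let $0=z_0<\dots<z_t=1$ be the elements comparable with all elements of $L$. The intervals $L_s=[z_{s-1},z_s]$ are the \emph{blocks} of $L$. A two-element block is an \emph{edge}; the other blocks are \emph{glued sum indecomposable}. If $L_s$ is an edge, then $T_s$ is the empty $1\times0$ matrix. Otherwise, $T_s$ is the matrix of a frame of $L_s$.
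\end{enumeratei}
\end{definition}

We will see that the frame of a block is unique up to automorphisms and the order of its two chains. So $T_s$ is determined up to transposition. In a block diagonal matrix, a $1\times0$ block contributes a zero row and its transpose contributes a zero column.

\begin{theorem}\label{thmplanar}
Let $L$ be a planar semimodular lattice with $|L|\ge3$ and with $t$ blocks.
\begin{enumeratei}
\item Each frame $(C,D)$ of $L$ determines a normal rectangular extension $R(C,D)$, and every normal rectangular extension is isomorphic over $L$ to one of these.
\item Up to relative isomorphism, the number of normal rectangular extensions of $L$ is
\[
\begin{cases}
2^{t-1}-1,&\text{if $L$ is a chain},\\
2^{t-1}\sigma(L),&\text{if at least two blocks are not edges},\\
\bigl(2^{t-1}-2+\frac1{w_1}+\frac1{w_2}\bigr)\sigma(L),&\text{if $t\ge2$ and just one block is not an edge},\\
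\sigma(L)/(w_1w_2),&\text{if $t=1$ and $L$ is not a diamond},\\
1,&\text{if $L$ is a diamond}.
\end{cases}
\]
Here $w_1$ and $w_2$ are the weights, computed in the only block that is not an edge, of the two chains of a frame of that block.
\item $R(C,D)\cong R(C_1,D_1)$ iff $T(C_1,D_1)$ is $T(C,D)$ or its transpose. The matrices that occur are exactly the matrices $\diag(S_1,\dots,S_t)$ with at least one row and one column, where each $S_s$ is $T_s$ or its transpose.
\item The normal rectangular extension of $L$ is unique up to isomorphism iff at most one of $T_1,\dots,T_t$ fails to be a symmetric square matrix, or $L$ is a chain with three or four elements.
\end{enumeratei}
\end{theorem}

For a slim lattice that is not a chain, the number in (ii) is $2^{t-1}$. The two uniqueness statements of \cite{Cz} quoted in the Introduction are the case $t=1$ of (iv) and the slim case $t=1$ of (ii). For another example, add a new bottom and a new top to $M_3$. Then $t=3$, $\sigma(L)=3$, and $w_1=w_2=2$. There are nine normal rectangular extensions up to relative isomorphism, and two up to isomorphism.

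An extension is \emph{congruence-preserving} if every congruence of $L$ extends to exactly one congruence of it.

\begin{theorem}\label{thmcon}\
\begin{enumeratei}
\item A slim extension of a slim semimodular lattice is normal iff it is congruence-preserving.
\item There is a $13$-element semimodular lattice $L$, with $\Ji(L)$ of width three, that has no congruence-preserving $k$-rectangular extension for any $k$.
\end{enumeratei}
\end{theorem}

For rectangular extensions, the ``only if'' part of (i) is \cite[Corollary~2.3]{Cz}. By the ``if'' part, a glued sum indecomposable slim semimodular lattice has only one congruence-preserving slim rectangular extension up to relative isomorphism; normality need not be assumed. Slimness cannot be omitted from (i), by \cite[Remark~2.5]{Cz}.

\section{Preparations before the proofs}\label{secprep}
Let $K$ be a semimodular lattice of finite length. If $X$ is a down-set of $\Ji(K)$ and $a\in K$, then
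\begin{equation}\label{eqheight}
h\bigl(a\vee\textstyle\bigvee X\bigr)\le h(a)+|X\setminus J_K(a)|.
\end{equation}
Indeed, we can assume that $X\setminus J_K(a)$ is finite. Join its elements to $a$ one at a time, smaller elements first. When $p$ is added, $p_*$ is already below the current join, so the height grows by at most one.

Every covering step adds at least one join-irreducible element. Therefore,
\begin{equation}\label{eqsteps}
\parbox{9.8cm}{if $a\le y\prec x$ and $|J_K(x)\setminus J_K(a)|=h(x)-h(a)$, then $|J_K(x)\setminus J_K(y)|=1$.}
\end{equation}
If $K$ is slim, then a cover of $z$ is the join of $z$ and the least element not below $z$ in one of the two chains forming $\Ji(K)$. Hence
\begin{equation}\label{eqtwo}
\text{an element of a slim lattice has at most two covers.}
\end{equation}

We need the following known facts. For the first two, see G.~Gr\"atzer and E.~Knapp~\cite{GK1} and the survey by G.~Cz\'edli and G.~Gr\"atzer~\cite{CG}. The third is \cite[(2.1) and Lemma~4.8(ii)]{Cz}.
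\begin{enumerate}
\item[(F1)] Every cell of a planar diagram of a semimodular lattice has four edges.
\item[(F2)] In a planar diagram of a semimodular lattice $K$, the atoms of the diamonds other than the leftmost and rightmost ones form an eye set $E$, and $K'=K\setminus E$ is a slim semimodular cover-preserving sublattice. Conversely, slim semimodular lattices are planar, and they remain planar and semimodular if new doubly irreducible atoms are inserted into their covering squares.
\item[(F3)] With this notation, $K$ is rectangular iff $K'$ is $2$-rectangular.
\end{enumerate}
Permuting the doubly irreducible atoms of a diamond is an automorphism of $K$. So any two eye sets are related by an automorphism, and (F2) and (F3) hold for every eye set $E$. Note that $\Ji(K')=\Ji(K)\setminus E$. For $e\in E$, we have $x<e$ iff $x\le e_*$, and $x>e$ iff $x\ge e^*$. By \eqref{eqtwo}, a diamond is determined by its bottom.

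\begin{lemma}[{Corner Lemma, G.~Cz\'edli~\cite[Lemma~5.4]{CzRep}; see also \cite{CzFai}}]\label{lemcorner}
Let $d$ be a doubly irreducible element of a finite lattice $K$. Assume that, for some $c\ne d$, the elements $c$ and $d$ are exactly the covers of $d_*$ and exactly the lower covers of $d^*$. Then every congruence of $K\setminus\set d$ extends uniquely to $K$.
\end{lemma}

The next lemma is a form of A.~Tucker's criterion \cite{Tucker}, which relates unique colorability to sequential colorability in certain classes of perfect graphs. We prove the form that we need.

\begin{lemma}\label{lemlinked}
A finite ordered set $P$ of width $k$ has exactly one partition into $k$ chains iff it is linked.
\end{lemma}

\begin{proof}
By Dilworth's theorem there is such a partition, $C_1,\dots,C_k$. Every $k$-element antichain meets each chain once. So if $P$ is linked, then the chains of the elements of the first antichain determine those of all other elements.

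Conversely, assume that the partition is unique. The least elements of the $C_i$ form an antichain, since $\min C_i<\min C_j$ would allow us to move $\min C_i$ to $C_j$. Let $A=\set{a_1,\dots,a_k}$ be an antichain with $a_i\in C_i$, and assume that $I=\set{i:a_i\ne\max C_i}$ is nonempty. For $i\in I$, let $b_i$ be the successor of $a_i$ in $C_i$. It suffices to find $i\in I$ such that $(A\setminus\set{a_i})\cup\set{b_i}$ is an antichain, because repeating this step exhausts $P$.

Suppose there is no such $i$. Then for each $i\in I$ some $a_{\tau(i)}$ with $\tau(i)\ne i$ is comparable with $b_i$, and necessarily $a_{\tau(i)}<b_i$. Call $\set{x\in C_i:x\ge b_i}$ the tail of $C_i$. If $\tau(i)\notin I$ for some $i$, move the tail of $C_i$ to the top of $C_{\tau(i)}$. Otherwise $\tau$ has a cycle; for each $i$ on it, replace the tail of $C_{\tau(i)}$ by that of $C_i$. In both cases we obtain a second partition, a contradiction.
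\end{proof}

\section{Proving some lemmas and Theorem~\ref{thmmain}}\label{secmain}
In this section, $P=\Ji(L)$ and $P_a=J_L(a)$ for $a\in L$. For $X\subseteq P$, let
\begin{equation}\label{eqrho}
\varphi_X(a)=h(a)+|X\setminus P_a|,\qquad \rho(X)=\min_{a\in L}\varphi_X(a).
\end{equation}
The value $\varphi_X(a)$ may be $\infty$, but $\rho(X)\le h(1)$. We say that $a$ is \emph{optimal} for $X$ if $\varphi_X(a)=\rho(X)$. Let $\cl X=\set{p\in P:\rho(X\cup\set p)=\rho(X)}$, and call $X$ a \emph{flat} if $\cl X=X$. Parts (i) and (iii) of the following lemma are essentially in \cite{Wild} and \cite{CSgeo}.

\begin{lemma}\label{lemG}\
\begin{enumeratei}
\item Each $X\subseteq P$ has a largest optimal element $o(X)$, and $\cl X=X\cup P_{o(X)}$.
\item Every chain of $P$ is a flat.
\item The flats form a geometric lattice $G=G(L)$ with height function $\rho$, whose atoms are the singletons. The map $a\mapsto P_a$ is a height-preserving lattice embedding of $L$ into $G$, and $P_1=P$.
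\end{enumeratei}
\end{lemma}

\begin{proof}
The submodularity of $h$ and an elementwise comparison give
\[
\varphi_{X\cup Y}(a\vee b)+\varphi_{X\cap Y}(a\wedge b)\le\varphi_X(a)+\varphi_Y(b).
\]
Hence $\rho$ is submodular. Taking $X=Y$, we see that the optimal elements are closed under joins, so $o(X)$ exists. Clearly, $\rho$ is monotone, and adding one element increases it by at most one. For $p\notin X$, we have $\varphi_{X\cup\set p}(a)=\varphi_X(a)$ if $p\in P_a$, and $\varphi_{X\cup\set p}(a)=\varphi_X(a)+1$ otherwise. So $p\in\cl X$ iff $p\in P_a$ for some optimal $a$. This proves (i), and it follows that $\rho(\cl X)=\rho(X)$.

Let $C\subseteq P$ be a chain. Since $|C\cap P_a|\le h(a)$, we have $\varphi_C(a)\ge|C|=\varphi_C(0)$. If $a$ is optimal, then $\set0\cup(C\cap P_a)$ is a maximal chain of $\ideal a$. Its nonzero elements are join-irreducible, so it is the whole of $\ideal a$. Thus $P_a\subseteq C$, which proves (ii).

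By submodularity, $\cl$ is monotone, and it is idempotent since $\rho(\cl X)=\rho(X)$. So the flats form a lattice. If $X\subsetneq Y$ are flats and $p\in Y\setminus X$, then $\cl(X\cup\set p)$ is a flat of rank $\rho(X)+1$ contained in $Y$. Hence $\rho$ is the height function, and $G$ is semimodular. By (ii), the singletons are flats, so $G$ is geometric. Finally, if $X$ is a down-set of $P$, then \eqref{eqheight} shows that $o(X)=\bigvee X$ and $\rho(X)=h(\bigvee X)$. Therefore $P_a$ is a flat of rank $h(a)$, and $\cl(P_a\cup P_b)=P_{a\vee b}$. Also, $P_a\cap P_b=P_{a\wedge b}$.
\end{proof}

We identify $a\in L$ with $P_a$. A sublattice $R$ of $G$ that contains $L$ is called \emph{intermediate}. For $p\in P$, let $R_p$ be the least member of $R$ containing $p$.

\begin{lemma}\label{leminter}
An intermediate lattice $R$ is a normal extension of $L$. Its join-irreducible elements are the sets $R_p$, and its type $\sqsubseteq$ satisfies $R_p=\set{q:q\sqsubseteq p}$. Intermediate lattices of the same type are equal.
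\end{lemma}

\begin{proof}
Let $X\subsetneq Y$ in $R$, and let $p$ be a minimal element of $Y\setminus X$ in $P$. Then $Z=Y\cap P_p$ belongs to $R$, and $p\in Z\subseteq X\cup\set p$. So $X\vee Z=\cl(X\cup\set p)$ is a member of $R$ that lies below $Y$ and covers $X$ in $G$. Thus $R$ is a cover-preserving sublattice of $G$, and so it is an extension of $L$.

Each $X\in R$ is the join of the $R_p$ with $p\in X$. As $R_p\subseteq P_p$, the set $R_p\setminus\set p=R_p\cap P_{p_*}$ belongs to $R$, and it contains every member of $R$ properly contained in $R_p$. Hence $\Ji(R)=\set{R_p:p\in P}$. Clearly $\overline{R_p}=P_p$, which proves (N1). Also, $R_q\subseteq X$ iff $q\in X$; this gives the description of the type. So the type determines the sets $R_p$, and these generate $R$ under joins in $G$.

Finally, let $X\in R\setminus L$ and $a=o(X)$. Then $P_a\subsetneq X$ and $\rho(X)-h(a)=|X\setminus P_a|$. Now \eqref{eqsteps}, applied in $R$, gives (N2).
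\end{proof}

The following lemma is the key to uniqueness.

\begin{lemma}\label{lemeta}
If $R$ is a normal extension of $L$, then $\eta(x)=\set{\overline p:p\in J_R(x)}$ defines a lattice embedding $\eta\colon R\to G$ with $\eta(a)=P_a$ for all $a\in L$.
\end{lemma}

\begin{proof}
By (N1), $\eta$ is injective and takes meets to intersections. For $a\in L$ we have $p\le a$ iff $\overline p\le a$, so $\eta(a)=P_a$. Let $x\in R$. By \eqref{eqheight}, applied in $R$, every $a\in L$ satisfies
\begin{equation}\label{eqkey}
h(x)\le h(a\vee x)\le h(a)+|J_R(x)\setminus J_R(a)|=\varphi_{\eta(x)}(a).
\end{equation}
Descend from $x$ along the lower covers provided by (N2) until an element $a$ of $L$ is reached. For this $a$, we have $\varphi_{\eta(x)}(a)=h(x)$. Hence $\rho(\eta(x))=h(x)$. By \eqref{eqkey}, every element optimal for $\eta(x)$ lies below $x$. So $\eta(x)$ is a flat by Lemma~\ref{lemG}(i).

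It remains to show that $\eta(x\vee y)\subseteq W$, where $W=\eta(x)\vee\eta(y)$. Assume that $x\le z<x\vee y$ and $\eta(z)\subseteq W$. Let $p$ be minimal in $J_R(y)\setminus J_R(z)$. Then $z\prec z\vee p$. Since $\eta$ preserves heights, $\eta(z\vee p)=\cl(\eta(z)\cup\set{\overline p})\subseteq W$. Starting from $z=x$, we reach $x\vee y$ in finitely many such steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
For (ii), we can assume that the given isomorphism is the identity map of $L$. A relative isomorphism $\psi\colon R\to R_1$ satisfies $\overline{\psi(p)}=\overline p$ for $p\in\Ji(R)$. So the types are equal, and (N1) shows that $\psi$ is unique. Conversely, if the types are equal, then Lemmas~\ref{leminter} and~\ref{lemeta} show that $R$ and $R_1$ are isomorphic over $L$ to the same intermediate lattice. This proves (ii). Part (i) follows from (ii) and the three lemmas.

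For (iii), let $R$ and $S$ be intermediate lattices. An automorphism of $G$ that carries the type of $R$ to that of $S$ maps $\Ji(R)$ onto $\Ji(S)$, and hence $R$ onto $S$. For the converse, observe that $G$ is a normal extension of $R$. Indeed, $\set p\mapsto R_p$ is the bijection required by (N1), and (N2) holds because $G\setminus R\subseteq G\setminus L$. The type of this extension is the equality relation. The same is true over $S$. By (ii), an isomorphism $R\to S$ extends to an automorphism $\alpha$ of $G$. Then $\alpha$ maps $R_p$ to $S_{\alpha(p)}$, so it carries one type to the other.

For (iv), let $R$ consist of the flats that are down-sets with respect to $\sqsubseteq_\Pi$. Then $L\subseteq R$, and $R$ is closed under intersections. It is closed under joins, since $\cl X=X\cup P_{o(X)}$ and $P_{o(X)}$ is a down-set. The set $\set{q:q\sqsubseteq_\Pi p}$ is a chain, so it is a flat, and therefore it equals $R_p$. Thus $R$ has type $\sqsubseteq_\Pi$, and uniqueness follows from (ii). Finally, (v) follows from (iv) and Lemma~\ref{lemlinked}.
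\end{proof}

\section{The planar case}\label{secplanar}
\begin{lemma}\label{lemeuler}
If $K$ is a planar semimodular lattice and $x\in K$, then
\[
|J_K(x)|-h(x)=\sum_{y\le x}\ex_K(y).
\]
\end{lemma}

\begin{proof}
Since $\ideal x$ is planar and semimodular, we can assume that $x=1$. Let a planar diagram of $K$ have $n_0$ vertices, $n_1$ edges, and $n_2$ cells. The boundary walk of the outer face has length $2h(1)$. So $4n_2+2h(1)=2n_1$ by (F1), while $n_0-n_1+n_2=1$ by Euler's formula. If $\ell(y)$ is the number of lower covers of $y$, then
\[
\sum_{y\in K}\ex_K(y)-|\Ji(K)|=\sum_{y\ne0}(\ell(y)-2)=n_1-2(n_0-1)=2n_2-n_1=-h(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propplanar}]
Put $\ex_L(y)=0$ for $y\in R\setminus L$. Then $\ex_L\le\ex_R$, and \eqref{eqCz} says that these two functions are equal. By Lemma~\ref{lemeuler} for $x=1$, (b) and (c) are equivalent. Clearly, (a) implies (b). Assume (b) and (c); then (N1) holds. For $x\in R\setminus L$, let $a$ be the largest element of $L$ below $x$. Since $\ex_R$ vanishes outside $L$, Lemma~\ref{lemeuler} gives $|J_R(x)|-h(x)=|J_R(a)|-h(a)$. So (N2) follows from \eqref{eqsteps}.
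\end{proof}

From now on in this section, $L$ is as in Theorem~\ref{thmplanar}. Let $(C,D)$ be a frame with eye set $E$, and let $L'=L\setminus E$. By Theorem~\ref{thmmain}(iv), $L'$ has a normal $2$-rectangular extension $R'$ that belongs to the partition $\set{C,D}$. For each $e\in E$, the interval $[e_*,e^*]$ is a covering square of $L'$ and, by \eqref{eqtwo}, also of $R'$. Insert $e$ into this square, for all $e\in E$. The resulting lattice is $R(C,D)$.

\begin{lemma}\label{lemframes}
$R(C,D)$ is a normal rectangular extension of $L$. If $R$ is any normal rectangular extension of $L$, then $(U,V)\mapsto(\overline U,\overline V)$ is a bijection from the set of parallel frames of $R$ onto the set of frames $(C,D)$ of $L$ such that $R$ is isomorphic to $R(C,D)$ over $L$.
\end{lemma}

\begin{proof}
By (F2) and (F3), $R(C,D)$ is rectangular, with eye set $E$. For $e\in E$, the join $e\vee x$ is $e$ if $x\le e$ and is $e^*\vee x$ otherwise; dually for meets. Hence $L$ is a sublattice of $R(C,D)$. Both lattices have $|\Ji(L')|+|E|$ join-irreducible elements, so the extension is normal by Proposition~\ref{propplanar}. For $p\in R'$, the element $\overline p$ is the same with respect to $L$ as with respect to $L'$, since $p<e\in E$ implies $p\le e_*$. So $R(C,D)$ has a parallel frame $(U,V)$ with $\overline U=C$ and $\overline V=D$. Relative isomorphisms preserve this property.

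Now let $R$ be a normal rectangular extension, and let $(U,V)$ be a parallel frame of $R$ with eye set $E$. By \eqref{eqCz}, $R$ and $L$ have the same diamonds, with the same atoms. So $E$ is an eye set of $L$. By Proposition~\ref{propplanar}, $R\setminus E$ is a normal extension of $L\setminus E$, and it belongs to the partition $\set{\overline U,\overline V}$. Theorem~\ref{thmmain}(iv) determines $R\setminus E$ over $L\setminus E$. Putting $E$ back, we obtain that $R$ is isomorphic to $R(\overline U,\overline V)$ over $L$. Finally, the map in the lemma is injective by (N1).
\end{proof}

\begin{lemma}\label{lemblocks}
Let $E$ be an eye set of $L$. For each block $L_s$, the set $\Ji(L_s)\setminus E$ has a unique decomposition into an unordered pair of disjoint chains $C_s$ and $D_s$, one of which is empty iff $L_s$ is an edge. The frames of $L$ with eye set $E$ are obtained by putting, for each $s$, one of these chains into $C$ and the other into $D$, so that neither $C$ nor $D$ is empty.
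\end{lemma}

\begin{proof}
Every diamond lies in a block, and $\Ji(L)$ is the ordinal sum of the sets $\Ji(L_s)$. So it suffices to show that the incomparability graph of $\Ji(L_s)\setminus E$, which is bipartite by (F2), is connected. If it is not, then this ordered set is the ordinal sum of two nonempty sets, $X$ below $Y$. The element $z=\bigvee X$ satisfies $z_{s-1}<z<y$ for $y\in Y$. It is comparable with all elements of $L_s\setminus E$. In particular, it is comparable with two atoms of each diamond of $L_s$, and hence with all elements of $L_s$. This contradicts the definition of a block.
\end{proof}

\begin{lemma}\label{lemmatrix}
A rectangular lattice $R$ is determined up to isomorphism by the matrix $T(U,V)$ of a parallel frame.
\end{lemma}

\begin{proof}
Let $U=\set{u_1<\dots<u_A}$, $V=\set{v_1<\dots<v_B}$, and $u_0=v_0=0$. Let $R'$ be obtained from $R$ by deleting the eye set of the frame. Put $r(i,j)=h(u_i\vee v_j)$; then $r(i,0)=i$ and $r(0,j)=j$. By the submodularity of $h$, the numbers
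\[
\Delta(i,j)=r(i-1,j)+r(i,j-1)-r(i-1,j-1)-r(i,j)\qquad(i,j\ge1)
\]
are nonnegative. Ordering pairs componentwise, we have
\begin{equation}\label{eqDelta}
i+j-r(i,j)=\sum_{(1,1)\le(i',j')\le(i,j)}\Delta(i',j').
\end{equation}
For $y\in R'$, let $\Delta_y$ be the sum of the $\Delta(i',j')$ with $u_{i'}\vee v_{j'}=y$. For $x\in R'$ and $(i,j)=\kappa(x)$, equation \eqref{eqDelta} reads $|J_{R'}(x)|-h(x)=\sum_{y\le x}\Delta_y$. By Lemma~\ref{lemeuler} and induction, $\Delta_y=\ex_{R'}(y)$ for all $y$.

Let $F(i,j)$ be the sum of the $f_{i'j'}$ with $(i',j')\le(i,j)$. That is, $F(i,j)$ is the sum of the $\Delta_y$ with $\kappa(y)\le(i,j)$. Since $u_{i'}\vee v_{j'}=y$ implies $(i',j')\le\kappa(y)$, we obtain $F(i,j)\le i+j-r(i,j)$, with equality if $(i,j)$ is the coordinate pair of an element. Now $r$ is monotone, and $\kappa(u_i\vee v_j)$ is a pair above $(i,j)$ at which $r$ has the value $r(i,j)$. Consequently,
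\[
r(i,j)=\min\set{i'+j'-F(i',j'):(i,j)\le(i',j')\le(A,B)}.
\]
So the matrix determines $r$. In turn, $r$ determines $R'$ together with its coordinates, because $u_i\vee v_j\le u_{i'}\vee v_{j'}$ iff $r(\max\set{i,i'},\max\set{j,j'})=r(i',j')$.

If $e$ belongs to the eye set, then $\kappa(e)=\kappa(e_*)$. Moreover, $e_*$ is above neither $u_A$ nor $v_B$, since the filters of these two elements in $R'$ are chains. Hence the numbers $g_{ij}$ account for all eyes, and by \eqref{eqtwo} they tell us into which covering squares the eyes are inserted.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmplanar}]
By (F3), every rectangular lattice has a parallel frame. So part (i) follows from Lemma~\ref{lemframes}.

For (ii), we count frames as unordered pairs. A rectangular lattice $R$ has exactly one parallel frame for each of its eye sets. By Lemma~\ref{lemframes}, the required number is therefore
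\begin{equation}\label{eqsum}
\sum_{\set{C,D}}\frac1{\sigma(R(C,D))}.
\end{equation}
Let $R=R(C,D)$, let $(U,V)$ be its parallel frame with $\overline U=C$ and $\overline V=D$, and use the notation of Lemma~\ref{lemmatrix}. For $0<i<A$, the element $u_i$ has the two covers $u_{i+1}$ and $u_i\vee v_1$; similarly for the $v_j$. So the only elements of $R'$ that are doubly irreducible in $R$ are $u_A$ and $v_B$. A diamond with $m$ atoms thus contributes the factor $1$, $m-1$, or $\binom m2$ to $\sigma(R)$, according as none, one, or both of $u_A$ and $v_B$ are among its atoms. The last case occurs only if $R=L$ is a diamond, and then (ii) is clear. Exclude this case.

The element $u_A$ belongs to $L$ iff $\eta(u_A)=C$ equals $J_L(\max C)$, that is, iff $C\cup\set0$ is an ideal of $L$; and then $u_A=\max C$. Since $R$ and $L$ have the same diamonds, we conclude that $\sigma(R)=w(C)w(D)$.

By Lemma~\ref{lemblocks}, each eye set belongs to $2^{t-1}$ unordered frames, or to $2^{t-1}-1$ if $L$ is a chain. Suppose that $w(C)>1$, and let $K$ be the block containing the diamond in question. As $C\cup\set0$ is an ideal and a chain, all blocks below $K$ are edges, and their tops lie in $C$. As $C$ has an element in $\Ji(L_s)$ for every block $L_s$ that is not an edge, all blocks above $K$ are edges, and their tops lie in $D$. So all weights are $1$ unless exactly one block is not an edge. This gives the first two cases.

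Now let $K$ be the only block that is not an edge. For $t=1$, the sum \eqref{eqsum} has $\sigma(L)$ terms, each equal to $1/(w_1w_2)$. Let $t\ge2$, and fix the eye set. For each of the two chains of the frame of $K$, exactly one frame of $L$ adds all lower edges and no upper edges to this chain. These two frames are distinct, and they contribute $1/w_1$ and $1/w_2$. Each of the remaining $2^{t-1}-2$ frames contributes $1$. This proves (ii).

For (iii), we first note that $T(U,V)$, computed in $R=R(C,D)$, equals $T(C,D)$. Indeed, the elements of $L$ have the same coordinates in both lattices, the eye sets are equal, and $\ex_{R'}=\ex_{L'}$ by Proposition~\ref{propplanar}. Any two parallel frames of $R$ differ by an automorphism and possibly by interchanging the chains. So the matrix is an invariant of $R$ up to transposition, and it is a complete invariant by Lemma~\ref{lemmatrix}.

The coordinates in $L$ of an element of $L_s$ are its coordinates in $L_s$, shifted by $\kappa(z_{s-1})$. An element of positive excess in $L_s\setminus E$ is join-reducible, so both of its coordinates in $L_s$ are positive. The lower cover of an eye has two covers in $L_s\setminus E$, so neither of its coordinates in $L_s$ is maximal. Hence $T(C,D)$ is block diagonal, with the matrices of the blocks along the diagonal. Lemma~\ref{lemblocks} now completes the proof of (iii).

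For (iv), if $L$ is a chain, then the matrices are the zero matrices of size $A\times(t-A)$ with $0<A<t$. They give $\lfloor t/2\rfloor$ isomorphism types, as required. If $L$ is not a chain, then all choices of $S_1,\dots,S_t$ are allowed. If at most one $T_s$ is not symmetric, then these choices give a single matrix up to transposition.

Assume that at least two of the $T_s$ are not symmetric. Suppose first that at least two are not square. Choose all $S_s$ with at least as many rows as columns, and then transpose one non-square block. This decreases the absolute difference between the number of rows and the number of columns, so we obtain two isomorphism types. Otherwise, choose $p\ne q$ such that $T_p$ and $T_q$ are not symmetric and all blocks except possibly $T_q$ are square. Let $T=\diag(T_1,\dots,T_t)$, and let $\widetilde T$ arise by transposing $T_p$ only. Then $\widetilde T$ differs from $T$ in the $p$-th block. It differs from the transpose of $T$ in size if $T_q$ is not square, and in the $q$-th block if $T_q$ is square. Again, there are at least two isomorphism types.
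\end{proof}

\section{Congruence-preserving extensions}\label{seccon}
A surjective homomorphism maps a covering pair to a covering pair or collapses it. A maximal chain of $L$ is also maximal in every extension $R$ of $L$. Therefore,
\begin{equation}\label{eqtwoblock}
\parbox{9.5cm}{if a congruence of $R$ restricts to a congruence of $L$ with two classes, then it has two classes itself.}
\end{equation}
Congruences with two classes correspond to prime ideals.

\begin{lemma}\label{lemprime}
A slim semimodular lattice $K$ of length $n$ has exactly $2n-|\Ji(K)|$ prime ideals.
\end{lemma}

\begin{proof}
For $x\prec y$, let $Z=\set{z:z\ge x,\ z\not\ge y}$. Each $z\in Z$ has exactly one cover outside $Z$, namely $z\vee y$. By \eqref{eqtwo}, it has at most one cover in $Z$. So $Z$ is a chain, and its top is its only meet-irreducible element. In other words, exactly one meet-irreducible $m$ satisfies $x\le m$ and $y\not\le m$. Applying this to the edges of a maximal chain, we see that $K$ has $n$ meet-irreducible elements other than $1$.

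For such an element $m$, the minimal elements of $K\setminus\ideal m$ are the $p\in\Ji(K)$ with $p_*\le m$ and $p\not\le m$. By the previous paragraph, these $n$ antichains partition $\Ji(K)$. Each of them has one or two elements, and it has one iff $\ideal m$ is prime. Every prime ideal is of this form, and the formula follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmcon}]
Let $R$ be a slim extension of a slim semimodular lattice $L$. If $R$ is congruence-preserving, then it has at least as many prime ideals as $L$, by \eqref{eqtwoblock}. Lemma~\ref{lemprime} gives $|\Ji(R)|\le|\Ji(L)|$. So equality holds, and $R$ is normal by Proposition~\ref{propplanar}.

We prove the converse by induction on $|R|$. Let $R\ne L$ be a slim intermediate lattice of type $\sqsubseteq$. By Lemma~\ref{leminter}, there are $p<q$ in $\Ji(L)$ with $p\not\sqsubseteq q$. Choose them with $h(q)-h(p)$ as large as possible. Then $p'\sqsubset p$ implies $p'\sqsubseteq q$, and $q\sqsubset q'$ implies $p\sqsubseteq q'$. As $R$ is slim, $\Ji(L)$ is the union of two $\sqsubseteq$-chains, one containing $p$ and the other containing $q$.

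Let $X\in R$ contain $q$ but not $p$. Since $X$ is a $\sqsubseteq$-down-set, its elements in the first chain are $\sqsubset p$, and those in the second chain are $\sqsubseteq q$. Hence $X=R_q$. With $d=R_q$, we obtain
\[
R\setminus\set d=\set{X\in R:q\in X\Rightarrow p\in X}.
\]
This set contains $L$ and is closed under intersections. It is closed under joins because $d$ is join-irreducible. So it is an intermediate lattice, and $d$ is doubly irreducible. Its type contains $\sqsubseteq$, so it is slim. Being a cover-preserving sublattice, it contains an element $c$ with $d_*\prec c\prec d^*$. By \eqref{eqtwo} and \eqref{eqCz}, Lemma~\ref{lemcorner} applies to $d$. Together with the induction hypothesis for $R\setminus\set d$, this proves (i).

For (ii), we write sets as words. Let $L$ consist of the eight subsets of $abc$ and the five sets
\[
abd,\quad cd,\quad acd,\quad bcd,\quad abcd,
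\]
ordered by inclusion. This family is closed under unions, and every covering step adds one letter. So $L$ is a semimodular lattice of length $4$. The set $\Ji(L)=\set{a,b,c,abd,cd}$ has width three. Deleting the letter $d$ is a homomorphism from $L$ onto the Boolean lattice $B$ of subsets of $abc$.

Suppose that $R$ is a congruence-preserving $k$-rectangular extension of $L$. Applying \eqref{eqtwoblock} to the three coordinates of $B$, we extend this homomorphism to a homomorphism $\pi\colon R\to B$. Since $R$ has length $4$ and $B$ has length $3$, $\pi$ collapses exactly one edge of each maximal chain. So no fiber of $\pi$ has more than two elements. In particular, the fiber over $ac$ is $\set{ac,acd}$.

Let $p\in R$ be minimal such that $p\le abd$ and $p\not\le ab$. Then $p\in\Ji(R)$ and $\pi(p)\subseteq ab$. As $R$ is $k$-rectangular, $p$ is not above both of the atoms $a$ and $b$. By symmetry, we can assume that $p\wedge b=0$. Then $\pi(p)\subseteq a$, so $p\vee ac$ lies in the fiber over $ac$. It follows that $p\le abd\wedge acd=a$. This contradicts $p\not\le ab$ and proves (ii).
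\end{proof}

\begin{thebibliography}{99}
\bibitem{BMS} Berggren, J., Martin, J.\,L., Samper, J.\,A.: Unbounded matroids. arXiv:2312.02040
\bibitem{BdM} Bonin, J.\,E., de Mier, A.: The lattice of cyclic flats of a matroid. Ann. Comb. \textbf{12}, 155--170 (2008)
\bibitem{CzMtx} Cz\'edli, G.: The matrix of a slim semimodular lattice. Order \textbf{29}, 85--103 (2012)
\bibitem{CzRep} Cz\'edli, G.: Representing homomorphisms of distributive lattices as restrictions of congruences of rectangular lattices. Algebra Universalis \textbf{67}, 313--345 (2012)
\bibitem{Cz} Cz\'edli, G.: Diagrams and rectangular extensions of planar semimodular lattices. Algebra Universalis \textbf{77}, 443--498 (2017); arXiv:1412.4453
\bibitem{CzFai} Cz\'edli, G.: Revisiting Faigle geometries from a perspective of semimodular lattices. arXiv:2107.10202
\bibitem{CzLow} Cz\'edli, G.: Length-preserving extensions of semimodular lattices by lowering join-irreducible elements. arXiv:2108.03773
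\bibitem{CG} Cz\'edli, G., Gr\"atzer, G.: Planar semimodular lattices: structure and diagrams. In: Gr\"atzer, G., Wehrung, F. (eds.) Lattice Theory: Special Topics and Applications, vol.~1, Chapter~3. Birkh\"auser (2014)
\bibitem{CSgeo} Cz\'edli, G., Schmidt, E.\,T.: A cover-preserving embedding of semimodular lattices into geometric lattices. Adv. Math. \textbf{225}, 2455--2463 (2010)
\bibitem{GKiss} Gr\"atzer, G., Kiss, E.\,W.: A construction of semimodular lattices. Order \textbf{2}, 351--365 (1986)
\bibitem{GK1} Gr\"atzer, G., Knapp, E.: Notes on planar semimodular lattices. I. Construction. Acta Sci. Math. (Szeged) \textbf{73}, 445--462 (2007)
\bibitem{GK3} Gr\"atzer, G., Knapp, E.: Notes on planar semimodular lattices. III. Rectangular lattices. Acta Sci. Math. (Szeged) \textbf{75}, 29--48 (2009)
\bibitem{HW} He, P., Wang, X.-p.: The best extending cover-preserving geometric lattices of semimodular lattices. arXiv:1908.00749
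\bibitem{Tucker} Tucker, A.: Uniquely colorable perfect graphs. Discrete Math. \textbf{44}, 187--194 (1983)
\bibitem{Wild} Wild, M.: Cover preserving embedding of modular lattices into partition lattices. Discrete Math. \textbf{112}, 207--244 (1993)
\end{thebibliography}
\end{document}
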